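\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\vk}{\varkappa}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Spectral asymptotics and generic uniqueness\\
for periodic fourth order operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the inverse spectral problem for $\frac{d^4}{dt^4}+V$ on the
line, where $V$ is real and 1-periodic. For a residual set of potentials, in
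$L^1$ as well as in $C^\infty$, the spectrum on any half-line $[E,\infty)$
determines $V$ up to translation and reflection among all integrable potentials.
The same is true of the resonances. Genericity cannot be dropped: we construct
a continuum of inequivalent isospectral potentials. The proofs rest on second
order asymptotics of the gap endpoints and of the resonances. We also show that,
for every potential, all large resonances are real and the resonances alone
determine the spectrum, and that finite gap potentials are dense.
\end{abstract}

\section{Introduction and main results}

Let $\cL_V=\frac{d^4}{dt^4}+V$ act in $L^2(\R)$. The potential is taken from the
space $L^1_0(\T)$, $\T=\R/\Z$, of real integrable functions with mean zero. Put
\[
\|V\|=\int_0^1|V|\,dt,\qquad \hat V_n=\int_0^1V(t)e^{-2\pi int}dt,\qquad
V^*(t)=\sup_{|m|\ge t}|\hat V_m|,\quad t>0.
\]
Let $M(\lambda)$ be the monodromy matrix of the equation $y''''+Vy=\lambda y$,
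and let $D(\tau,\lambda)=\det(M(\lambda)-\tau I_4)$. The spectrum
$\sigma(\cL_V)$ is the set of $\lambda$ for which $D(\cdot,\lambda)$ has a zero
on the unit circle. One has
\begin{equation}\label{D}
D(e^{ik},\lambda)=4e^{2ik}\big((\cos k-T_1(\lambda))^2-\rho(\lambda)\big),
\end{equation}
where $T_1=\frac14\operatorname{Tr}M$ and
$\rho=\frac18\operatorname{Tr}M^2+\frac12-T_1^2$ are entire and real on $\R$.
The two-valued function $T_1\pm\sqrt\rho$ is the \emph{Lyapunov function}, and
the zeros of $\rho$ are the \emph{resonances}. We set
\begin{equation}\label{Dpm}
H=T_1^2-\rho,\qquad D_\pm=\tfrac14D(\pm1,\cdot)=(T_1\mp1)^2-\rho=H\mp2T_1+1 .
\end{equation}
The zeros $\lambda_0^+\le\lambda_2^-\le\lambda_2^+\le\dots$ of $D_+$ are the
periodic eigenvalues, and the zeros
$\lambda_1^-\le\lambda_1^+\le\lambda_3^-\le\dots$ of $D_-$ are the anti-periodic
ones. Zeros are always counted with multiplicity.

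We call $V$ and $W$ \emph{isospectral} if they have the same function $D$. We
write $V\sim W$ if $W(t)=V(\pm t+t_0)$ for some sign and some $t_0\in\R$. Such
potentials are isospectral, since a translation preserves the multipliers and a
reflection inverts them.

The direct problem for $\cL_V$ was studied by Badanin and Korotyaev \cite{BK1}.
Besides \eqref{D}, we use the following results from Theorem 1.2 and
Lemmas 4.1, 5.1, 5.2 of that paper.

\begin{thmA}[Badanin--Korotyaev]
Let $V\in L_0^1(\T)$.

\noindent i) If $\lambda=z^4$, $z=x+iy$, $|y|\le x$ and $|\lambda|\to\infty$, then
\begin{equation}\label{TH}
T_1(\lambda)=\tfrac12(\cosh z+\cos z)+O(z^{-6}e^{x}),\qquad
H(\lambda)=\cosh z\cos z+O(z^{-6}e^{x+|y|}).
\end{equation}

\noindent ii) There is $n_0$, depending only on an upper bound for $\|V\|$, with
the following property. For $n\ge n_0$ the zeros of $D((-1)^n,\cdot)$ in
$\{z^4:|z-\pi n|<\frac\pi2\}$ are exactly $\lambda_n^\pm$, and $\rho$ has exactly
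two zeros $r_n^\pm$ in $\{z^4:|z-(1+i)\pi n|<\frac\pi4\}$. There are only
finitely many other resonances.

\noindent iii) For large $n$ the interval $[\lambda_n^+,\lambda_{n+1}^-]$ lies in
$\sigma(\cL_V)$, and $(\lambda_n^-,\lambda_n^+)$ does not meet $\sigma(\cL_V)$.
\end{thmA}

Theorem 1.2 of \cite{BK1} also gives the asymptotics
\begin{equation}\label{old}
\lambda_n^\pm=(\pi n)^4\pm|\hat V_n|+O(n^{-3/2}),\qquad
r_n^\pm=-4(\pi n)^4\pm\sqrt2|\hat V_n|+O(n^{-3/2}),
\end{equation}
and states that any two of the three sequences (periodic eigenvalues,
anti-periodic eigenvalues, resonances) determine the third. Our aim is to
strengthen this theorem so that it recovers the potential itself.

The asymptotic theory was later extended to $\partial^4+\partial p\,\partial+q$
in \cite{BK2}, \cite{BK4}, and to all even orders in \cite{BK3}. The recovery
theorem in \cite{BK2} again uses two of the three sequences. In \cite{BK3} the
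large resonances are shown to be real under a lower bound on the Fourier
coefficients of the subleading coefficient, which vanishes for $\cL_V$. Further
eigenvalue asymptotics are due to Molyboga \cite{Mo} and Polyakov \cite{Pol}.
Papanicolaou \cite{P1}, \cite{P2} used the branch points as spectral data for the
periodic Euler--Bernoulli equation. For Borg-type results on a finite interval
see \cite{GWYB}.

For the Hill operator the spectrum is far from determining the potential: the
isospectral set is a torus with one circle for each open gap \cite{MO},
\cite{MT}. Rigidity results are known for periodic Schr\"odinger operators in
several dimensions \cite{ERT}. We know of no earlier generic uniqueness theorem
for $\cL_V$.

We begin with the asymptotics. The index $\nu=0$ refers to eigenvalues and
$\nu=1$ to resonances. Put $z_{n,\nu}=(1+i\nu)\pi n$, $\vk_n=n^{-3}\log(n+1)$ and
\[
\alpha_{n,\nu}=\sum_{m\ne0,n}\frac{|\hat V_m|^2}{z_{n,\nu}^4-(z_{n,\nu}-2\pi m)^4},
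\qquad
\beta_{n,\nu}=\sum_{m\ne0,n}\frac{\hat V_m\hat V_{n-m}}{z_{n,\nu}^4-(z_{n,\nu}-2\pi m)^4}.
\]

\begin{theorem}\label{T1}
Let $V\in L_0^1(\T)$. Then all but finitely many resonances are real. Label them
so that $r_n^-\le r_n^+$. Then, uniformly on bounded sets of potentials,
\begin{align}
\lambda_n^\pm&=(\pi n)^4+\alpha_{n,0}\pm|\hat V_n+\beta_{n,0}|+O(\vk_n^2),\label{asl}\\
r_n^\pm&=-4(\pi n)^4+\Re\big((1+i)\alpha_{n,1}\big)+\frac{3|\hat V_n|^2}{32(\pi n)^4}
\pm\sqrt2\,|\hat V_n+\beta_{n,1}|+O(\vk_n^2).\label{asr}
\end{align}
\end{theorem}

\noindent{\bf Remark.} The sums $\alpha_{n,\nu},\beta_{n,\nu}$ are $O(\vk_n)$, so
the remainders in \eqref{old} are in fact $O(n^{-3}\log n)$. Formula \eqref{asl}
is of a type familiar from perturbation theory. What matters below is
\eqref{asr}, and the fact that $\beta_{n,1}$ differs from $\beta_{n,0}$.

\medskip

Let $C_0^\infty(\T)=C^\infty(\T)\cap L_0^1(\T)$. Let $X$ be any Fr\'echet space
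with continuous embeddings $C_0^\infty(\T)\subset X\subset L_0^1(\T)$, the first
of them dense. Examples are the real mean zero subspaces of $L^p(\T)$,
$1\le p<\infty$, of $C^r(\T)$, and of $C^\infty(\T)$. Our main result is part
iii) of the next theorem.

\begin{theorem}\label{T2}
i) Any two potentials in $L_0^1(\T)$ with the same resonances are isospectral.
Thus the resonances alone determine the periodic spectrum, the anti-periodic
spectrum and $\sigma(\cL_V)$.

\noindent ii) Let $V,W\in L_0^1(\T)$ and $\lambda_n^\pm(V)=\lambda_n^\pm(W)$ for
all large $n$. If
\begin{equation}\label{L}
\liminf_{t\to\infty}t^sV^*(t)=0\qquad\text{for every }s>0,
\end{equation}
in particular if $V$ is smooth, then $V$ and $W$ are isospectral.

\noindent iii) There is a dense $G_\delta$ set $\mathcal G\subset X$ such that,
for every $V\in\mathcal G$ and every $W\in L_0^1(\T)$, the following are
equivalent:

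(a) $\sigma(\cL_W)\cap[E,\infty)=\sigma(\cL_V)\cap[E,\infty)$ for some $E\in\R$;

(b) $\cL_W$ and $\cL_V$ have the same resonances;

(c) $W\sim V$.
\end{theorem}

\noindent{\bf Remark.} 1) In (a) the spectra are compared as sets. Neither
potential has to be small. The potential $W$ need not be generic, smooth or
close to $V$.

\noindent 2) The idea of the proof is as follows. Suppose that the $N$-th gap is
open and its neighbours are almost closed. Then $r_{N+j}^+-r_{N+j}^-$, $j\ne0$,
is approximately a known multiple of $|\hat V_j|$. Two adjacent open gaps reveal
the phases in a similar way. A generic potential has such patterns at
arbitrarily high energies.

\medskip

Part iii) does not hold for all potentials.

\begin{theorem}\label{T3}
For every $\ve_0>0$ there is a family, of the cardinality of the continuum, of
continuous potentials $V\in L_0^1(\T)$ with $\max|V|<\ve_0$ which are mutually
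isospectral and pairwise inequivalent under $\sim$.
\end{theorem}

The existence of non-zero potentials with finitely many gaps was left open in the
remark after Theorem 1.2 of \cite{BK1}.

\begin{proposition}\label{P4}
The real analytic potentials with $\lambda_n^-=\lambda_n^+$ for all large $n$ are
dense in $X$. So are the real analytic potentials with $r_n^-=r_n^+$ for all
large $n$.
\end{proposition}

Some of our tools come from the theory of the Hill operator. The reduction to two
Fourier modes, and its use for decay estimates and for finite gap approximation,
are due to Kappeler and Mityagin \cite{KM}, Djakov and Mityagin \cite{DM}, and
P\"oschel \cite{Pos}. Lemma \ref{tame} and Proposition \ref{P4} adapt their
arguments. Here the reduction is also carried out at a complex quasimomentum,
where it describes the resonances, and the two reductions are then compared.

The paper is organized as follows. Section 2 reduces $D$ to a $2\times2$
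determinant. Theorem \ref{T1} is proved in Section 3. Section 4 shows how low
Fourier coefficients are read off from high energy data. Section 5 contains the
proofs of Theorem \ref{T2} and Proposition \ref{P4}, and Section 6 that of
Theorem \ref{T3}.

\section{The characteristic determinant}

In Sections 2 and 3 we assume $\|V\|\le R$, where $R\ge1$. The constants
$C,c,n_0$ and those in the $O$-terms depend only on $R$, and on the integer $s$
where it occurs.

Let $e_m=e^{-2\pi imt}$, $f_m=|V|^{1/2}e_m$ and $g_m=f_m\operatorname{sign}V$, so
that $(g_l,f_m)=\hat V_{l-m}$ in $L^2(0,1)$. Put
\[
d_m=\lambda-(k-2\pi m)^4,\qquad K(k,\lambda)=\sum_{m\in\Z}\frac{(\cdot,f_m)g_m}{d_m}.
\]
If no $d_m$ vanishes, then $K$ has trace norm at most $S=\|V\|\sum|d_m|^{-1}$,
and
\begin{equation}\label{Fred}
\det(I-K)=\sum_{J}\det\{\hat V_{l-m}\}_{m,l\in J}\prod_{m\in J}(-d_m)^{-1},
\end{equation}
where $J$ runs over the finite subsets of $\Z$. By Hadamard's inequality, the
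terms with $|J|=p$ contribute at most $p^{p/2}S^p/p!$. For $V=0$ the function $D$
equals $D^0(\tau,\lambda)=\prod_{\zeta^4=\lambda}(\tau-e^{i\zeta})$. The next
lemma is proved by Hill's classical argument, see \cite{MW}.

\begin{lemma}\label{Hill}
If no $d_m$ vanishes, then
$D(e^{ik},\lambda)=D^0(e^{ik},\lambda)\det(I-K(k,\lambda))$.
\end{lemma}

\begin{proof}
By continuity we may fix $\lambda$ such that the four numbers $e^{i\zeta}$ are
distinct. By \eqref{Fred}, $\det(I-K)$ is a $2\pi$-periodic meromorphic function
of $k$. It tends to $1$ as $|\Im k|\to\infty$, and its poles are simple and lie
at zeros of $D^0(e^{ik},\lambda)$. Hence $D^0\det(I-K)$ is a monic polynomial of
degree four in $\tau=e^{ik}$.

Suppose $D(\tau,\lambda)=0\ne D^0(\tau,\lambda)$. The differential equation has a
solution $e^{ikt}u$ with $u=\sum u_me_m\ne0$, and $d_mu_m=(Vu,e_m)$. Therefore
$u|V|^{1/2}\operatorname{sign}V$ is a non-zero fixed vector of $K$, and our
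polynomial vanishes at $\tau$. This proves the identity when $D(\cdot,\lambda)$
has four distinct zeros, none of which is a zero of $D^0(\cdot,\lambda)$.

We have not used $\hat V_0=0$, so the argument applies to $V+\ve$, whose function
is $D(\tau,\lambda-\ve)$. By \eqref{TH}, the entire functions $\rho D_+D_-$ and
$D(e^{i\zeta},\cdot)$ are not identically zero. So the condition on the zeros
holds for $V+\ve$ for all small real $\ve\ne0$. Let $\ve\to0$ in \eqref{Fred}.
\end{proof}

Fix $n\ge1$ and $\nu\in\{0,1\}$. For real $\eta,\mu$ put
\begin{equation}\label{w}
k=z_{n,\nu}+\frac{i\eta}{(2\pi n)^3},\qquad \lambda=z_{n,\nu}^4+\mu,\qquad
w=\mu+(1+i)\eta .
\end{equation}
Thus $\eta=\Im w$ and $\mu=\Re((1+i)w)$. We let $w$ range over $B_\nu$, where
$B_0=[-2R,2R]$ and $B_1=\{w\in\C:|w|\le2R\}$. Since $\Re k=\pi n$ and
$\lambda\in\R$, we have
\begin{equation}\label{sym}
\overline{d_m}=d_{n-m}.
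\end{equation}
Denote the value of $d_m$ at $w=0$ by $d_{m,\nu}$. Then
\begin{equation}\label{dm}
\begin{aligned}
d_{m,0}&=8\pi^4m(n-m)\big(m^2+(n-m)^2\big),\\
d_{m,1}&=16\pi^4m(n-m)(in-m)(in+n-m).
\end{aligned}
\end{equation}
Hence, with absolute constants, for $m\ne0,n$,
\begin{equation}\label{dlow}
|d_{m,\nu}|\ge c|m||n-m|(n+|m|)^2\ge \tfrac c3(n+|m|)^3,\qquad
\sum_{m\ne0,n}|d_{m,\nu}|^{-1}\le C\vk_n .
\end{equation}
Let $K'$ be the sum $K$ without the terms $m=0,n$. For $m,l\in\{0,n\}$ define
\begin{equation}\label{S}
S_{ml}=((I-K')^{-1}g_l,f_m)=\hat V_{l-m}+\sum_{p\ge1}\ \sum_{j_1,\dots,j_p\ne0,n}
\frac{\hat V_{j_1-m}\hat V_{j_2-j_1}\cdots\hat V_{l-j_p}}{d_{j_1}\cdots d_{j_p}},
\end{equation}
and put $a=S_{00}$, $b=S_{0n}$.

\begin{lemma}\label{red}
Let $n\ge n_0$ and $w\in B_\nu$.

\noindent i) There is a function $U$, analytic in $(k,\lambda)$ and independent
of $V$, such that
\begin{equation}\label{fact}
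D(e^{ik},\lambda)=U\det(I-K')\big(|d_0-a|^2-|b|^2\big).
\end{equation}
The factor $\det(I-K')$ is real, and $a$ is real if $\nu=0$. If $\|V\|$ is less
than a suitable absolute constant, these statements also hold at $w=0$ for every
$n\ge1$.

\noindent ii) We have $a=\alpha_{n,\nu}+O(\vk_n^2)=O(\vk_n)$ and, for each
integer $s\ge4$,
\begin{align}
|b-\hat V_n|&\le C\vk_n\big(V^*(n/s)+n^{-s}\big),\label{b1}\\
|b-\hat V_n-\beta_{n,\nu}|&\le C\vk_n^2\big(V^*(n/s)+n^{-s}\big).\label{b2}
\end{align}
The functions $a$ and $b-\hat V_n$ are Lipschitz in $w$ with constant $C\vk_n^2$,
and in $V$, on the ball $\|V\|\le R$, with constant $C\vk_n$.
\end{lemma}

\begin{proof}
For $m\ne0,n$ and $w,w'\in B_\nu$, relations \eqref{w} and \eqref{dlow} give
\begin{equation}\label{dlip}
|d_m(w)-d_m(w')|\le Cn^{-3}(n+|m|)^3|w-w'|\le Cn^{-3}|d_{m,\nu}|\,|w-w'|.
\end{equation}
So $\|K'\|\le C\vk_n\|V\|<\frac12$ in both situations described in i), and
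\eqref{S} converges.

i) The operator $K-K'$ has rank at most two. Hence
\[
d_0d_n\det(I-K)=\det(I-K')\big((d_0-S_{00})(d_n-S_{nn})-S_{0n}S_{n0}\big).
\]
Near the points in question, $\lambda$ has a fourth root $\zeta$ close to
$z_{n,\nu}$ and another one $\zeta'$ close to $z_{n,\nu}-2\pi n$. Up to
non-vanishing analytic factors, $d_0$ and $d_n$ equal $k-\zeta$ and
$k-2\pi n-\zeta'$. These divide $e^{ik}-e^{i\zeta}$ and $e^{ik}-e^{i\zeta'}$, so
$U=D^0/(d_0d_n)$ is analytic.

Conjugate \eqref{S}, replace each index $j$ by $n-j$, and use \eqref{sym}. This
gives $\overline{S_{ml}}=S_{n-m,n-l}$, that is, $S_{nn}=\bar a$ and
$S_{n0}=\bar b$. Now \eqref{fact} follows from Lemma \ref{Hill} and continuity.
The same substitution in the expansion \eqref{Fred} of $\det(I-K')$ shows that
it is real. If $\nu=0$, all $d_j$ are real, and reversing the order of the
indices in \eqref{S} gives $\bar a=a$.

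ii) The $p$-th term of \eqref{S} is at most $R(C\vk_n)^p$. In the series for $b$
the $p+1$ Fourier indices add up to $n$, so one of them is at least $n/(p+1)$.
Thus for $p<s$ the $p$-th term is at most $(C\vk_n)^pV^*(n/s)$. The terms with
$p\ge s$ contribute $O(\vk_n^s)=O(\vk_n^2n^{-s})$. By \eqref{dlip}, replacing $w$
by $0$ in the term $p=1$ changes $a$ by $O(n^{-3}\vk_n)$ and $b$ by
$O(n^{-3}\vk_nV^*(n/2))$. This proves the estimates.

Varying one factor at a time, we see that the $p$-th term has Lipschitz constant
at most $pn^{-3}(C\vk_n)^p$ in $w$ and at most $(p+1)(C\vk_n)^p$ in $V$. Summing
over $p\ge1$ completes the proof.
\end{proof}

\section{Asymptotics of the eigenvalues and resonances}

We need the lengths $\lambda_n^+-\lambda_n^-$ and $r_n^+-r_n^-$ with a small
\emph{relative} error.

\begin{lemma}\label{gap}
Let $n\ge n_0$. The function $G=d_0-a$ has exactly one zero $w_*$ in $B_\nu$. Put
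$b_{n,\nu}=b(w_*)$. Then $r_n^\pm$ are real, and
\begin{equation}\label{len}
\lambda_n^+-\lambda_n^-=2|b_{n,0}|\big(1+O(n^{-4})\big),\qquad
r_n^+-r_n^-=2\sqrt2\,|b_{n,1}|\big(1+O(n^{-4})\big).
\end{equation}
The map $V\mapsto b_{n,\nu}-\hat V_n$ is Lipschitz on the ball $\|V\|\le R$ with
constant $C\vk_n$.
\end{lemma}

\begin{proof}
If $\nu=0$, then $d_0=w$. If $\nu=1$, expanding $k^4$ gives
\begin{equation}\label{d0}
d_0=w+ic_n\eta^2+O(n^{-8}),\qquad c_n=\frac{3}{16(\pi n)^4},
\end{equation}
where the remainder is a polynomial in $\eta$ with coefficients $O(n^{-8})$. By
Lemma \ref{red}, the function $w-G(w)$ is $O(\vk_n)$, has Lipschitz constant
$O(n^{-4})$, and is real if $\nu=0$. By the contraction principle, $G$ takes each
value in $\frac34B_\nu$ exactly once. Its zero $w_*=O(\vk_n)$ is Lipschitz in $V$
with constant $C\vk_n$, which gives the last assertion.

Consider the compact set $\Omega=\{w\in B_\nu:|G(w)|\le|b(w)|\}$. We have
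\[
|G(w)|-|b(w)|=|w-w_*|\big(1+O(n^{-4})\big)-|b_{n,\nu}|.
\]
Hence $\Omega$ lies between the two closed discs (intervals if $\nu=0$) with
centre $w_*$ and radii $|b_{n,\nu}|(1\pm Cn^{-4})$. As $|b_{n,\nu}|\le R+C\vk_n$,
it does not meet the boundary of $B_\nu$. Let $\mu^+$ and $\mu^-$ be the maximum
and the minimum of $\mu=\Re((1+i)w)$ on $\Omega$. Then
\[
\mu^+-\mu^-=2^{1+\nu/2}|b_{n,\nu}|\big(1+O(n^{-4})\big).
\]
It remains to prove that
\begin{equation}\label{id}
\lambda_n^\pm=z_{n,0}^4+\mu^\pm\quad(\nu=0),\qquad
r_n^\pm=z_{n,1}^4+\mu^\pm\quad(\nu=1).
\end{equation}
The smooth function $\Xi=|G|^2-|b|^2$ vanishes at the points where $\mu^\pm$ are
attained, since points with $\Xi<0$ are interior to $\Omega$. If $b_{n,\nu}\ne0$,
then $\mu^-<\mu^+$. If $b_{n,\nu}=0$, then $\Omega=\{w_*\}$ and the gradient of
$\Xi$ vanishes at $w_*$.

For $\nu=0$ we have $e^{ik}=(-1)^n$. So \eqref{fact} gives two distinct zeros, or
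one multiple zero, of $D((-1)^n,\cdot)$, and Theorem A ii) yields \eqref{id}.

Let $\nu=1$, and use the coordinates $(\eta,\mu)$. At a point where $\mu^\pm$ is
attained we also have $\partial_\eta\Xi=0$, for otherwise $\Xi$ would be negative
at a nearby point with the same $\mu$. By \eqref{D} and \eqref{fact}, the
function $(\cos k-T_1(\lambda))^2-\rho(\lambda)$ and its $\eta$-derivative vanish
there. Since $\sin k\ne0$, we get $\cos k=T_1(\lambda)$ and $\rho(\lambda)=0$. If
$b_{n,1}=0$, the $\mu$-derivative vanishes too, so $\rho'(\lambda)=0$. Again
Theorem A ii) yields \eqref{id}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Reality was proved in Lemma \ref{gap}. Let $r=|\hat V_n+\beta_{n,\nu}|$. By
\eqref{b2}, $|b|=r+O(\vk_n^2)$ on $B_\nu$. Hence $G(\Omega)$ lies between the
closed discs (intervals) with centre $0$ and radii $\max\{r-C\vk_n^2,0\}$ and
$r+C\vk_n^2$. If $\nu=0$, then $\mu=G+\alpha_{n,0}+O(\vk_n^2)$, and \eqref{id}
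gives \eqref{asl}.

If $\nu=1$, then $\eta=\Im G+O(\vk_n)$, and \eqref{d0} gives
\[
\mu=\Re\big((1+i)\alpha_{n,1}\big)+\Phi(G)+O(\vk_n^2),\qquad
\Phi(G)=\Re((1+i)G)+c_n(\Im G)^2 .
\]
The function $\Phi$ has no critical points, and
\[
\Phi(re^{i(\theta-\pi/4)})=\sqrt2\,r\cos\theta+\tfrac12c_nr^2(1-\sin2\theta).
\]
So its extreme values on $|G|\le r$ are $\pm\sqrt2\,r+\frac12c_nr^2+O(c_n^2)$.
Since $c_nr^2=c_n|\hat V_n|^2+O(\vk_n^2)$, we obtain \eqref{asr}.
\end{proof}

The next lemma transfers the decay of Fourier coefficients from one potential to
another.

\begin{lemma}\label{tame}
Let $\|V\|,\|W\|\le R$ and $\lambda_n^\pm(V)=\lambda_n^\pm(W)$ for all $n\ge R$.
Then for each integer $s\ge4$
\begin{equation}\label{W*}
W^*(t)\le C\big(V^*(ct)+t^{-s}\big),\qquad t>0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{len}, $|b_{n,0}(W)|\le2|b_{n,0}(V)|$ for $n\ge n_0$. Apply \eqref{b1}
to both potentials and take the supremum over $n\ge t$. For $t\ge n_0$ this gives
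\[
W^*(t)\le C\big(V^*(t/s)+t^{-s}\big)+Ct^{-1}W^*(t/s).
\]
Since $W^*\le R$, this inequality and \eqref{W*} hold for $0<t\le n_0$ with a
larger $C$. For $t\ge n_0$, apply the inequality successively at
$t,t/s,\dots,t/s^{s-1}$ and bound the last value of $W^*$ by $R$. We get
\eqref{W*} with $c=s^{-s}$.
\end{proof}

\section{Recovering the low Fourier coefficients}

Let $P\in L_0^1(\T)$ be a trigonometric polynomial of degree $p\ge1$ with
$\hat P_j\ne0$ for $1\le j\le p$. Put $u_j=\hat P_j/j$ for $j\ne0$, and $u_0=0$.
Let $\omega_1,\omega_2,\omega_3$ be the cube roots of unity, and let
$\omega_4=0$. For $l=1,\dots,4$ let $\chi^l$ be the sequence on $\Z$ with
\[
\chi_0^l=1,\qquad \chi_1^l=\omega_l,\qquad \chi_j^l=0\quad(j\ne0,1).
\]
Its convolution with $u$ is $(u*\chi^l)_j=u_j+\omega_lu_{j-1}$.

Fix an integer $s\ge4$. For large $N$ define a real trigonometric polynomial
$Q_N$ by
\begin{equation}\label{Q}
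(\hat Q_N)_{lN+j}=N^{-s}\Big(\chi_j^l-\frac{(u*\chi^l)_j}{4\pi^4(lN)^3}\Big),
\qquad l=1,\dots,4,\quad |j|\le p+1,
\end{equation}
all other coefficients with non-negative index being zero. The first term opens
one or two gaps near the $lN$-th one. The second term keeps the neighbouring gaps
of $P+Q_N$ almost closed.

\begin{lemma}\label{key}
Let $N$ run through an infinite subset of $\N$. Let $V_N,W_N\in L_0^1(\T)$ be
isospectral, and let
\[
\|V_N-P-Q_N\|\le N^{-s-4},\qquad \sup_N\|W_N\|<\infty .
\]
Then, along a subsequence, all Fourier coefficients of $W_N$ converge to those of
a polynomial $\widetilde P\sim P$.
\end{lemma}

\begin{proof}
We write $V,W$ for $V_N,W_N$. Constants do not depend on $N$.

\emph{Step 1: the quadratic terms.} The hypothesis and Lemma \ref{tame} give
\begin{equation}\label{dec}
V^*(t)+W^*(t)\le C\min\{t,N\}^{-s}.
\end{equation}
By a diagonal argument we may assume that the limits
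\[
y_j=\lim\hat W_j/j\quad(j\ne0),\qquad x_j^l=\lim N^s\hat W_{lN+j}\quad(j\in\Z)
\]
exist. Put $y_0=0$. Fix $l$ and $j$, and let $n=lN+j$,
$\ve=(4\pi^4(lN)^3)^{-1}$. Pairing the indices $m$ and $n-m$ and using
\eqref{sym}, we get
\begin{equation}\label{sum}
\frac{N^s}{\ve}\beta_{n,\nu}(W)=\sum_{m\le n/2,\ m\ne0}
\Big(\frac2\ve\Re\frac1{d_{m,\nu}}\Big)\,\hat W_m\cdot N^s\hat W_{n-m},
\end{equation}
where the term $m=n/2$, if present, is halved. By \eqref{dm}, for fixed $m$,
\[
\frac2\ve\Re\frac1{d_{m,\nu}}\to\frac{\vartheta_\nu}{m},\qquad
\vartheta_0=1,\quad\vartheta_1=-\frac14 .
\]
For $m\le n/2$ we have $n-m\ge(n+|m|)/3$. By \eqref{dlow} and \eqref{dec}, the
three factors in \eqref{sum} are bounded in modulus by
\[
\frac{CN}{|m|(N+|m|)},\qquad \frac{C(N+|m|)}{N|m|},\qquad C
\]
respectively. Their product is $O(m^{-2})$, so by dominated convergence
\eqref{sum} tends to $\vartheta_\nu(y*x^l)_j$. The same argument applies to $V$,
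with $u,\chi^l$ in place of $y,x^l$.

Put $F_\nu=N^sb_{n,\nu}(V)$ and $\widetilde F_\nu=N^sb_{n,\nu}(W)$. By \eqref{b2}
and \eqref{dec},
\[
F_\nu=N^s\hat V_n+\ve\vartheta_\nu(u*\chi^l)_j+o(\ve),\qquad
\widetilde F_\nu=N^s\hat W_n+\ve\vartheta_\nu(y*x^l)_j+o(\ve).
\]
Together with \eqref{Q} this gives
\begin{equation}\label{F}
\begin{aligned}
F_0&=\chi_j^l+o(\ve),&\qquad F_1-F_0&=-\tfrac54\ve\,(u*\chi^l)_j+o(\ve),\\
\widetilde F_0&=x_j^l+o(1),&\qquad
\widetilde F_1-\widetilde F_0&=-\tfrac54\ve\,(y*x^l)_j+o(\ve).
\end{aligned}
\end{equation}
The two potentials have the same $\lambda_n^\pm$ and $r_n^\pm$. Hence, by
\eqref{len},
\begin{equation}\label{FF}
|\widetilde F_\nu|=|F_\nu|\big(1+O(N^{-4})\big)=|F_\nu|+o(\ve),\qquad\nu=0,1 .
\end{equation}

\emph{Step 2: the moduli.} Relations \eqref{F}, \eqref{FF} give
$|x_j^l|=|\chi_j^l|$ for all $j$. So $x^l$ is supported in $\{0,1\}$, with
$|x_0^l|=1$ and $x_1^l=\tilde\omega_lx_0^l$, where
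$|\tilde\omega_l|=|\omega_l|$. Thus
$(y*x^l)_j=x_0^l(y_j+\tilde\omega_ly_{j-1})$.

Suppose $\chi_j^l=0$. Then $F_0=o(\ve)$, and so $\widetilde F_0=o(\ve)$ by
\eqref{FF}. Dividing \eqref{FF} with $\nu=1$ by $\ve$, we obtain
\begin{equation}\label{mod}
|y_j+\tilde\omega_ly_{j-1}|=|u_j+\omega_lu_{j-1}|.
\end{equation}
For $l=4$ this says that $|y_j|=|u_j|$ for all $j\ge1$. In particular $y_j=0$ for
$j>p$.

\emph{Step 3: the phases.} Let $l\le3$. For $j=1$, relation \eqref{FF} shows that
$(|F_1|^2-|F_0|^2)/\ve$ and $(|\widetilde F_1|^2-|\widetilde F_0|^2)/\ve$ have
the same limit. By \eqref{F} this means
\begin{equation}\label{one}
\langle y_1,\tilde\omega_l\rangle=\langle u_1,\omega_l\rangle,
\end{equation}
where $\langle\zeta,\omega\rangle=\Re(\zeta\bar\omega)$ is the scalar product in
$\C=\R^2$. Put
\[
\zeta_1=u_1,\quad \tilde\zeta_1=y_1,\qquad
\zeta_j=u_j\bar u_{j-1},\quad\tilde\zeta_j=y_j\bar y_{j-1}\quad(2\le j\le p).
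\]
Then $|\tilde\zeta_j|=|\zeta_j|\ne0$. Using \eqref{one} for $j=1$ and squaring
\eqref{mod} for $j\ge2$, we find
\begin{equation}\label{ph}
\langle\tilde\zeta_j,\tilde\omega_l\rangle=\langle\zeta_j,\omega_l\rangle,
\qquad 1\le j\le p,\quad l=1,2,3 .
\end{equation}

We claim that $\tilde\zeta_j=A\zeta_j$ for all $j$, with one orthogonal map $A$
of $\R^2$. Suppose first that the $\tilde\zeta_j$ span $\R^2$. Summing \eqref{ph}
over $l$ gives $\tilde\omega_1+\tilde\omega_2+\tilde\omega_3=0$. Three unit
vectors with sum zero form an equilateral triangle, so
$\tilde\omega_l=A\omega_l$ with $A$ orthogonal. Then \eqref{ph} gives
$A^{-1}\tilde\zeta_j=\zeta_j$. In the remaining case
$\tilde\zeta_j=t_j\tilde\zeta_1$ with real $t_j$. Then \eqref{ph} gives
$\zeta_j=t_j\zeta_1$, and we take for $A$ the rotation which sends $\zeta_1$ to
$\tilde\zeta_1$.

Either $A\zeta=e^{i\phi}\zeta$ or $A\zeta=e^{i\phi}\bar\zeta$. By induction on
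$j$ we get $y_j=e^{ij\phi}u_j$ in the first case and $y_j=e^{ij\phi}\bar u_j$ in
the second. The lemma follows, with
$\widetilde P(t)=P(\pm(t+\frac{\phi}{2\pi}))$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
In parts i) and ii) a tilde marks the objects belonging to $W$. By \eqref{TH},
the functions $T_1,\rho,D_\pm$ have order at most $\frac14$. By Hadamard's
theorem, each is determined by its zeros up to a constant factor.

i) By \eqref{TH}, $\rho=\frac1{16}e^{2z}(1+o(1))$ as $\lambda=z^4\to+\infty$. So
equality of the resonances gives $\tilde\rho=\rho$. In the same limit
\[
T_1-\sqrt\rho=\frac{H}{T_1+\sqrt\rho}=\cos z+o(1),
\]
and likewise for $W$. Hence $\widetilde T_1-T_1\to0$ along the positive
half-axis. By the Phragm\'en--Lindel\"of principle, an entire function of order
less than $\frac12$ which is bounded on a ray is constant. Thus
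$\widetilde T_1=T_1$, and $\widetilde D=D$ by \eqref{D}.

ii) The quotients $h_\pm=\widetilde D_\pm/D_\pm$ are real rational functions. For
$\lambda=-4x^4$, $x\to+\infty$, estimates \eqref{TH} give
\begin{equation}\label{neg}
T_1=\cosh x\cos x+o(e^x),\quad H=\tfrac14e^{2x}(1+o(1)),\quad
\rho=-\sinh^2x\sin^2x+o(e^{2x}).
\end{equation}
By \eqref{Dpm}, $h_\pm\to1$ and $h_+/h_-=1+O(e^{-x})$. Since these functions are
rational, $h_+=h_-=:h$ and $h(\infty)=1$. As $4T_1=D_--D_+$, we get
$\widetilde T_1=hT_1$, and \eqref{Dpm} yields
\begin{equation}\label{rr}
\tilde\rho-h\rho=(h-1)(hT_1^2-1).
\end{equation}

Suppose $h\not\equiv1$, and let $q\ge1$ be the order of the zero of $h-1$ at
infinity. Let $n$ be large and $I_n=\{-4x^4:|x-\pi n|\le\frac12\}$. On $I_n$ the
right side of \eqref{rr} has constant sign and modulus at least
$cn^{-4q}e^{2\pi n}$.

By \eqref{neg}, $\rho$ is negative at the ends of $I_n$. Its only zeros in $I_n$
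are $r_n^\pm$, so it can be positive only between them. By \eqref{TH} and
Cauchy's estimate, $|\rho'|\le Ce^{2\pi n}$ on $I_n$. Therefore
\[
\rho\le Ce^{2\pi n}(r_n^+-r_n^-),\qquad
\tilde\rho\le Ce^{2\pi n}(\tilde r_n^+-\tilde r_n^-)\qquad\text{on }I_n .
\]
Evaluate \eqref{rr} at $r_n^+$ if its right side is positive, and at
$\tilde r_n^+$ if it is negative. Then use \eqref{len}, \eqref{b1} and Lemma
\ref{tame} with $s=4q+1$. For all large $n$ we obtain
\[
cn^{-4q}\le(r_n^+-r_n^-)+(\tilde r_n^+-\tilde r_n^-)
\le C\big(V^*(c'n)+n^{-4q-1}\big),\qquad c,c'>0 .
\]
Since $V^*$ is non-increasing, this contradicts \eqref{L}. Hence $h\equiv1$,
$\widetilde T_1=T_1$ and $\tilde\rho=\rho$.

iii) Trigonometric polynomials are dense in $X$. We show that each of the
following three properties holds on a residual subset of $X$.

\emph{Property 1: $\lambda_n^-<\lambda_n^+$ for all large $n$.} (For the Hill
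operator this goes back to Simon \cite{S}.) Let $R\in\N$ and $n\ge n_0(R)$. The
set $\{V\in X:\|V\|<R,\ b_{n,0}(V)=0\}$ is relatively closed in the open set
$\{\|V\|<R\}$. By the Lipschitz estimate in Lemma \ref{gap}, adding
$\ve\cos2\pi nt$ with small $\ve\ne0$ to one of its elements makes
$b_{n,0}\ne0$. So these countably many sets are nowhere dense, and \eqref{len}
gives the claim.

\emph{Property 2: condition \eqref{L}.} For $s\in\N$, the set of $V\in X$ such
that $V^*(t)<t^{-s}$ for some $t>s$ is open and contains all trigonometric
polynomials. Condition \eqref{L} holds on the intersection of these sets.

\emph{Property 3: every $W\in L_0^1(\T)$ isospectral to $V$ satisfies $W\sim V$.}
For $R\in\N$ put
\[
\operatorname{dist}_R(V,W)=\min_{Y\sim V}\ \max_{1\le j\le R}|\hat Y_j-\hat W_j| .
\]
Let $\mathcal E_R$ be the set of $V\in X$ such that
$\operatorname{dist}_R(V,W)<1/R$ for every $W\in L_0^1(\T)$ which is isospectral
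to $V$ and has $\|W\|\le R$. Let $\mathcal O_R$ be the interior of $\mathcal E_R$
in $X$. We prove that $\mathcal O_R$ is dense.

Any non-empty open set $\mathcal U\subset X$ contains a polynomial $P$ as in
Section 4. For some $r$ it also contains all elements of $C_0^\infty(\T)$ which
are close enough to $P$ in $C^r$. Take $s=r+4$ in \eqref{Q}. Then $Q_N\to0$ in
$C^r$, so $P+Q_N\in\mathcal U$ for large $N$.

Suppose that $P+Q_N\notin\mathcal O_R$ for infinitely many $N$. For these $N$
there are isospectral $V_N,W_N$ with
\[
\|V_N-P-Q_N\|\le N^{-s-4},\qquad\|W_N\|\le R,\qquad
\operatorname{dist}_R(V_N,W_N)\ge1/R .
\]
Since $V_N\to P$ in $L^1$, this contradicts Lemma \ref{key}. Thus $\mathcal O_R$
meets $\mathcal U$.

Let $V\in\bigcap_R\mathcal O_R$, and let $W$ be isospectral to $V$. Then
$\operatorname{dist}_R(V,W)<1/R$ for all $R\ge\|W\|$. The set $\{Y:Y\sim V\}$ is
compact in $L^1$, so one of its elements has the same Fourier coefficients as
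$W$. This proves Property 3.

By Baire's theorem there is a dense $G_\delta$ set $\mathcal G$ on which all
three properties hold. Let $V\in\mathcal G$. Clearly (c) implies (a) and (b).
Part i) and Property 3 show that (b) implies (c).

Assume (a). By Property 1 and Theorem A iii), for large $n$ the interval
$(\lambda_n^-(V),\lambda_n^+(V))$ is a non-empty gap of $\cL_V$, and hence of
$\cL_W$. By Theorem A ii), iii) it equals $(\lambda_n^-(W),\lambda_n^+(W))$.
Property 2 and part ii) show that $W$ is isospectral to $V$, and Property 3
gives (c).
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P4}]
Fix $\nu$ and a trigonometric polynomial $P\in L_0^1(\T)$. For $N>\deg P$ let
$\mathcal K_N$ be the set of $V\in L_0^1(\T)$ with $\hat V_n=\hat P_n$ for
$0\le n<N$ and $|\hat V_n|\le e^{-n}$ for $n\ge N$. It is closed in $L^1$. Its
elements satisfy $\|V\|\le\|P\|+2$ and $|\hat V_m|\le Ae^{-|m|}$, where $A$
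depends only on $P$.

The $p$-th term of the series \eqref{S} for $b$ is therefore at most
$A^{p+1}(C\vk_n)^pe^{-n}$. So $|\hat V_n-b_{n,\nu}|\le e^{-n}$ for $n\ge N$, if
$N$ is large. Replacing $\hat V_n$ by $\hat V_n-b_{n,\nu}(V)$ for $n\ge N$, and
$\hat V_{-n}$ by its conjugate, thus maps $\mathcal K_N$ into itself. By Lemma
\ref{gap}, the Lipschitz constant of this map in $L^1$ is at most
$C\sum_{n\ge N}\vk_n$, which is less than $1$ for large $N$.

The fixed point is real analytic and has $b_{n,\nu}=0$ for all $n\ge N$. It tends
to $P$ in $C^\infty$ as $N\to\infty$. It remains to apply \eqref{len}.
\end{proof}

\section{Small isospectral potentials}

We first reduce isospectrality to a countable system of equations.

\begin{lemma}\label{int}
Let $V,W\in L_0^1(\T)$. Suppose that their functions $D(e^{iz},z^4)$ agree at
$z=\pi n$ for $n\ge1$ and at $z=(1+i)\pi n$ for $n\ge2$. Then $V$ and $W$ are
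isospectral.
\end{lemma}

\begin{proof}
By \eqref{D}, the difference of the two functions is $4e^{2iz}f(z)$, where
\[
f(z)=(H-\widetilde H)(z^4)-2(T_1-\widetilde T_1)(z^4)\cos z
\]
is even and real on $\R$. The odd function
\[
\varphi(z)=\sin z\,(\cosh z-\cos z)=2\sin z\,\sin\tfrac{(1+i)z}2\,\sin\tfrac{(1-i)z}2
\]
has a triple zero at $0$, simple zeros at $\pm\pi n$ and $(\pm1\pm i)\pi n$,
$n\ge1$, and no other zeros. Hence $g=z^3(z^4+4\pi^4)f/\varphi$ is entire, even
and real on $\R$.

Let $z=x+iy$ and $\psi=|y|+\max\{|x|,|y|\}$. By \eqref{TH},
$f=O(z^{-6}e^{\psi})$. There are arbitrarily large circles centred at $0$ at
distance at least $\frac\pi4$ from the zeros of $\varphi$, and on them
$|\varphi|\ge ce^{\psi}$. So $g=O(z)$ on these circles. Being even, $g$ is a real
constant.

At $z_1=(1+i)\pi$ both $z_1^4$ and $\cos z_1$ are real, so $f(z_1)$ is real. On
the other hand,
\[
f(z_1)=\frac{g\,\varphi'(z_1)}{4z_1^6}=-\frac{(1+i)\sinh^2\pi}{32\pi^6}\,g .
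\]
Thus $g=0$ and $f=0$. Finally,
$f(z)-f(iz)=2(\cosh z-\cos z)(T_1-\widetilde T_1)(z^4)$. This gives
$T_1=\widetilde T_1$, and then $H=\widetilde H$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
All constants in this proof are absolute. Let $\delta>0$ be small, and put
$\ve_1=\ve=\delta^3$ and $\ve_n=\ve\delta n^{-2}$ for $n\ge2$. Fix a sequence of
signs $\sigma=(\sigma_n)_{n\ge1}$ with $\sigma_1=1$. Consider the real potentials
with $\hat V_0=0$ and
\begin{equation}\label{cube}
\begin{gathered}
\hat V_n=v_ne^{i\theta_n},\qquad\theta_1=0,\qquad
\theta_{n+1}=\theta_n+\sigma_n\phi_n,\\
v_n\in[\tfrac12\ve_n,2\ve_n],\qquad\phi_n\in[\tfrac\pi3,\tfrac{2\pi}3],\qquad n\ge1 .
\end{gathered}
\end{equation}
They satisfy $|\hat V_m|\le2\ve m^{-2}$ and $\max|V|\le7\ve$. The parameters
$(v_n,\phi_n)_{n\ge1}$ fill a compact product of intervals, and $V\in C(\T)$
depends on them continuously.

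\emph{Step 1: the equations.} At $w=0$ we have $d_0=0$. By Lemma \ref{red} i),
for all $n\ge1$ and $z=z_{n,\nu}$,
\[
D(e^{iz},z^4)=-UA_{n,\nu},\qquad A_{n,\nu}=\det(I-K')(|b|^2-|a|^2)\in\R ,
\]
where $U$ does not depend on $V$. We shall find parameters for which
\begin{equation}\label{sys}
A_{n,0}=\ve_n^2,\qquad
J_n:=\frac{16\pi^4}{5}\sum_{m>n}\frac{A_{m,0}-A_{m,1}}{m^3}=0,\qquad n\ge1 .
\end{equation}

\emph{Step 2: expansion of $A_{n,\nu}$.} As in Lemma \ref{red}, the $p$-th term
of the series for $b$ is at most $(C\ve\vk_n)^p\,2\ve(p+1)^2n^{-2}$. Hence
\[
\beta_{n,\nu}=O(\ve^2\vk_nn^{-2}),\qquad
b=\hat V_n+\beta_{n,\nu}+O(\ve^3\vk_n^2n^{-2}).
\]
For $1\le m\le n/2$ we have $d_{m,\nu}+d_{-m,\nu}=O(n^2m^2)$, so
$d_{m,\nu}^{-1}+d_{-m,\nu}^{-1}=O(n^{-4})$ by \eqref{dlow}. For $|m|>n/2$ we have
$|\hat V_m|^2=O(\ve^2n^{-4})$. Thus
$a=\alpha_{n,\nu}+O(\ve^3\vk_n^2)=O(\ve^2n^{-4})$. Since $\hat V_0=0$, expansion
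\eqref{Fred} gives $\det(I-K')=1+O(\ve^2\vk_n^2)$. Altogether,
\begin{equation}\label{A}
A_{n,\nu}=v_n^2+2\Re\big(\hat V_{-n}\beta_{n,\nu}\big)+O(\ve^4n^{-8})
=v_n^2+O(\delta\ve_n^2).
\end{equation}

\emph{Step 3: expansion of $J_n$.} Let $j+l=n$ and $jl\ne0$. Formulas \eqref{dm}
give
\[
\frac1{d_{j,0}}-\Re\frac1{d_{j,1}}
=\frac1{16\pi^4jl}\Big(\frac2{j^2+l^2}+\frac{n^2+jl}{(n^2+j^2)(n^2+l^2)}\Big)
=\frac{5n^3}{32\pi^4}\,\Gamma(j,l),
\]
where
\[
\Gamma(j,l)=\frac{j^2+l^2+n^2}{jln(j^2+l^2)(j^2+n^2)(l^2+n^2)},\qquad n=j+l .
\]
The function $\Gamma$ is symmetric, and $\Gamma(-j,j+l)=-\Gamma(j,l)$. For
$1\le j\le l$ it lies between $cj^{-1}l^{-6}$ and $Cj^{-1}l^{-6}$. Put
\[
t_{jl}=\Gamma(j,l)\Re(\hat V_j\hat V_l\hat V_{-j-l}),\qquad j,l\ge1 .
\]
By \eqref{sym}, we may replace $1/d_{j,1}$ by its real part in $\beta_{n,1}$.
Separating in \eqref{A} the terms in which $j$ or $l$ is negative, we get
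\[
\frac{16\pi^4}{5n^3}(A_{n,0}-A_{n,1})
=\sum_{j,l\ge1,\ j+l=n}t_{jl}-2\sum_{j\ge1}t_{jn}+O(\ve^4n^{-11}).
\]
The series $\sum_{j,l}t_{jl}$ converges absolutely and uniformly. So $J_n$ is
continuous in the parameters, and $t_{jl}$ enters it with the weight
$\mathbf 1_{j+l>n}-\mathbf 1_{j>n}-\mathbf 1_{l>n}$. That is,
\[
J_n=\sum_{j,l\le n<j+l}t_{jl}-\sum_{j,l>n}t_{jl}+O(\ve^4n^{-10}).
\]

For $2\le j\le l$ we have $|t_{jl}|\le C\ve^3\delta^3j^{-3}l^{-10}$. In the first
sum such terms have $l>n/2$, and for each $j$ there are at most $j$ values of
$l$. So they contribute $O(\ve^3\delta^3n^{-10})$, and the second sum satisfies
the same bound. The only terms left are
$t_{1n}=t_{n1}=\Gamma(1,n)v_1v_nv_{n+1}\cos\phi_n$. Since $\ve=\delta^3$, we
arrive at
\begin{equation}\label{J}
J_n=\Lambda_n\big(\cos\phi_n+O(\delta)\big),\qquad
\Lambda_n\ge c\,\ve^3\delta^2n^{-10}>0 .
\end{equation}

\emph{Step 4: solution of the system.} Fix $\delta$ small enough. By \eqref{A},
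$A_{n,0}-\ve_n^2$ is negative for $v_n=\frac12\ve_n$ and positive for
$v_n=2\ve_n$. By \eqref{J}, $J_n$ is positive for $\phi_n=\frac\pi3$ and negative
for $\phi_n=\frac{2\pi}3$. This holds for all $n$ and all values of the other
parameters.

The Poincar\'e--Miranda theorem \cite{Ku} says that $d$ continuous real functions
on a box in $\R^d$ have a common zero if, for each $i$, the $i$-th function is
positive on one face orthogonal to the $i$-th axis and negative on the other.
Freeze the parameters with $n>N$. The theorem then solves the equations
\eqref{sys} with $n\le N$. By compactness, the whole system has a solution
$V^\sigma$.

For each $\sigma$ we now have $A_{n,0}=\ve_n^2$ for $n\ge1$. Since
$J_{n-1}-J_n=0$, we also have $A_{n,1}=\ve_n^2$ for $n\ge2$. By Lemma \ref{int},
all the $V^\sigma$ are isospectral.

Suppose $V^{\sigma'}(t)=V^\sigma(\pm t+t_0)$. The first Fourier coefficients of
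both potentials are positive, so $t_0\in\Z$. By \eqref{cube}, $\sigma_n$ is the
sign of $\Im(\hat V_{n+1}\hat V_{-n})$. Hence $\sigma'=\pm\sigma$, and
$\sigma_1'=\sigma_1=1$ forces $\sigma'=\sigma$. There is a continuum of sequences
$\sigma$, and the bound $7\delta^3$ for $\max|V^\sigma|$ is arbitrarily small.
\end{proof}

\end{document}
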